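\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ddc}{dd^c}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bI}{\mathbf I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}

\title[Non-pluripolar Schur numbers]{Monotonicity of non-pluripolar Schur numbers and Chern--Weil inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

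\begin{document}

\begin{abstract}
Xia's Chern--Weil formula identifies the non-pluripolar Chern numbers of Griffiths positive vector bundles with intersection numbers of b-divisors, provided that the singularities are $\cI$-good. We treat arbitrary singularities, on compact K\"ahler manifolds and in all degrees. For a Schur positive polynomial, the non-pluripolar number is non-negative and at most the b-divisorial one, and both decrease when the metrics become more singular. No other polynomial has all these properties. The proofs rest on a local form of the Fulton--Lazarsfeld inequalities.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
The subject of this paper is the Chern--Weil theory of Griffiths positive vector bundles with arbitrary singularities. We first prove a monotonicity theorem for their non-pluripolar Chern numbers. We then use it to compare these numbers with intersection numbers of b-divisors.

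\subsection{Background}
Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n$. Let $\hat E=(\hat E_1,\dots,\hat E_J)$ be vector bundles of ranks $r_1,\dots,r_J$ with singular Griffiths positive metrics, and let $P$ be a homogeneous Chern polynomial of degree $k$, where $1\le k\le n$. Following Xia \cite{Xia22}, one can form two numbers:
\[
I_P(\hat E)=\int_X P(c_i(\hat E_j))\wedge\omega^{n-k},\qquad
\bI_P(\hat E)=\int_{\mathfrak X}P(\mathbf c_i(\hat E_j))\cdot\omega^{n-k}.
\]
The first is the integral of a non-pluripolar product. The second is an intersection number of b-divisors, and sees the metrics only through their generic Lelong numbers. The main theorem of \cite{Xia22} is the Chern--Weil formula
\begin{equation}\label{eq:CW}
I_P(\hat E)=\bI_P(\hat E)
\end{equation}
for $X$ projective, $k=n$ and $\cI$-good metrics. See \cite{BBHJ} for earlier results on line bundles. Without $\cI$-goodness the formula fails, already on $\PP^1$.

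For line bundles it is known what survives. Mixed non-pluripolar masses are monotone in the singularities \cite{WN,DDL18}, and they are bounded by the intersection numbers of the b-divisors \cite{Xia22}. The K\"ahler case and the products of lower degree are treated in \cite{Xia26a,Xia26b}. These results apply to monomials in the signed Segre classes, which are mixed masses on fiber products of projective bundles. They do not apply to $c_2=s_1^2-s_2$, which is a difference of two masses.

A monotonicity theorem in higher rank is anticipated at the end of \cite[Section~5]{Xia22}, in connection with the positivity of Chern and Schur currents. That positivity is now known to fail: Du \cite{Du} constructed smooth Griffiths positive metrics whose top Chern form is negative on an open set. We show that monotonicity holds nevertheless.

\subsection{Main results}
Expand $P$ in products of Schur polynomials $\prod_jS_{\lambda^j}(E_j)$. We call $P$ \emph{Schur positive} if the coefficient is non-negative whenever each $\lambda^j$ has at most $r_j$ parts. Every monomial in the Chern classes is Schur positive.

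\begin{theorem}\label{thm:A}
Let $P$ be Schur positive. For Griffiths positive metrics with arbitrary singularities,
\begin{equation}\label{eq:main}
0\le\int_X P(c_i(\hat E_j))\wedge\omega^{n-k}\le\int_{\mathfrak X}P(\mathbf c_i(\hat E_j))\cdot\omega^{n-k}.
\end{equation}
The second inequality is an equality if the $\hat E_j$ are $\cI$-good. If the $E_j$ are nef, the last term is at most $\int_XP(c_i(E_j))\cdot\omega^{n-k}$.
\end{theorem}

Since the Schur products form a basis, Theorem~\ref{thm:A} contains \eqref{eq:CW}.

\begin{theorem}\label{thm:B}
Let $P$ be Schur positive, and let $\hat E_j$ and $\hat E_j'$ be two Griffiths positive metrics on $E_j$.
\begin{enumerate}
\item If each $\hat E_j$ is more singular than $\hat E_j'$, then $I_P(\hat E)\le I_P(\hat E')$.
\item If for each $j$ the generic Lelong numbers of $\hat E_j$ are at least those of $\hat E'_j$ along all prime divisors over $\PP E_j^\vee$, then $\bI_P(\hat E)\le\bI_P(\hat E')$.
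\end{enumerate}
\end{theorem}

The class of polynomials is optimal in both theorems.

\begin{theorem}\label{thm:C}
Fix $n$ and the ranks. If $P$ is not Schur positive, then the first inequality of \eqref{eq:main} and both parts of Theorem~\ref{thm:B} fail for some Hermitian metrics with analytic singularities on a projective manifold of dimension $n$.
\end{theorem}

For an arbitrary polynomial, Theorem~\ref{thm:A} bounds the error in \eqref{eq:CW} from both sides with explicit constants, see Corollary~\ref{cor:error}. One point is left open. The second inequality of \eqref{eq:main}, taken alone, forces the coefficient of $S_\lambda$ to be non-negative when $\lambda_1>\lambda_2$ (Example~\ref{ex:defect}). We do not determine what it forces when $\lambda_1=\lambda_2$.

\subsection{An auxiliary result on smooth metrics}
Our substitute for pointwise positivity is Theorem~\ref{thm:local}. In its simplest case it reads as follows. Suppose that the curvatures of smooth Griffiths semipositive metrics are bounded by a K\"ahler form $\varpi$. Then for Schur positive $P$,
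\[
\int_X\chi\,P(c_i(E_j,h_j))\wedge\varpi^{n-k}\ge-\kappa\int_X\varpi^n
\]
for every smooth $\chi\colon X\to[0,1]$ with $|d\chi|_\varpi\le\delta$. Here $\kappa>0$ is arbitrary, and $\delta>0$ depends neither on $X$ nor on the metrics.

For $\chi=1$ this goes back to Bloch--Gieseker \cite{BG}, Fulton--Lazarsfeld \cite{FL} and Demailly--Peternell--Schneider \cite{DPS94}; see \cite{LS,LZ} for recent Hodge-theoretic treatments. From the classical proofs we borrow the use of Hodge theory on the projective bundle, the reduction to a top Chern class and the twist by a real class. We localize the argument by the finite propagation method of \cite{CGT}. The passage to singular metrics uses Berndtsson's theorems \cite{Ber98,Ber09}, the regularization of \cite{BK} and a lemma of Darvas--Di Nezza--Lu \cite{DDL21}.

\subsection{Conventions}
A \emph{Griffiths positive metric} on $E$ is given by a function $N\colon E^\vee\to[0,\infty)$ which is a seminorm on every fiber and a norm on at least one, and such that $\log N$ is plurisubharmonic (psh). This includes every singular Griffiths positive Hermitian metric $h$ with $\det h\not\equiv\infty$, with $N^2=h^\vee$. It also includes convex Finsler metrics. We say that $N$ is more singular than $N'$ if $N\le CN'$ for a constant $C$.

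The bundle $\PP E^\vee$ consists of lines in $E^\vee$. We put $\ddc=\frac{i}{2\pi}\partial\bar\partial$, and $\Theta(h)$ is $\frac i{2\pi}$ times the Chern curvature. Curvature inequalities are in the sense of Griffiths. Pull-backs by projections are usually omitted.

\part{The monotonicity theorem}

\section{Preliminaries}
\subsection{Chern polynomials and potentials}
Write $\sigma_a=(-1)^as_a$ for the signed Segre classes. A Chern polynomial is a real polynomial in the independent variables $\sigma_a(E_j)$, $a\ge1$. The Schur polynomials are $S_\lambda=\det(\sigma_{\lambda_a-a+b})_{a,b}$, with $\sigma_0=1$ and $\sigma_a=0$ for $a<0$. In particular, $c_a=S_{(1^a)}$.

Let $F_j=E_j^\vee$ and $p\colon Z_j=\PP F_j\to X$. Fix smooth Hermitian metrics $h_{0,j}$ on $E_j$. Let $|\cdot|$ be the dual norm and $\theta_j$ the induced curvature form of $\cO(1)$. Our theorems are homogeneous in $\omega$, so we may assume that each $\theta_j+\omega/2$ is K\"ahler and that $\sum_jc_1(E_j,h_{0,j})\le\omega/2$.

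A \emph{potential} is a tuple $\varphi=(\varphi_j)$ of quasi-psh functions on the $Z_j$. Operations and conditions on potentials are understood componentwise, and we usually drop the index $j$. Put
\[
\omega_Z=\theta+\omega,\qquad\theta_\varphi=\theta+\ddc\varphi,\qquad\varphi^T=\max\{\varphi,-T\},\qquad
\tilde\varphi(v)=\varphi([v])+\log|v|^2\quad(v\in F).
\]
Let $\cP_\epsilon$ be the set of potentials with $\theta_\varphi\ge-\epsilon\omega$. Write $\varphi\preceq\psi$ if $\varphi\le\psi+C$. A Griffiths positive metric has the potential $\varphi\in\cP_0$ given by $\tilde\varphi=\log N^2$. The potential $\varphi_h$ of a smooth Hermitian metric $h$ is defined in the same way.

For a monomial $P=\sigma_{a_1}(E_{j_1})\cdots\sigma_{a_l}(E_{j_l})$, let $\pi\colon W=Z_{j_1}\times_X\dots\times_XZ_{j_l}\to X$, with projections $q_i$ to the factors, and set
\begin{equation}\label{eq:mu}
\mu_P(\varphi)=\pi_*\Bigl(\bigwedge_{i=1}^l(q_i^*\theta_{\varphi_{j_i}})^{r_{j_i}-1+a_i}\Bigr)\wedge\omega^{n-k}.
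\end{equation}
The product is the non-pluripolar product of \cite{BEGZ}, extended by multilinearity to differences of closed positive currents and smooth forms. Extend $\mu_P$ linearly in $P$ and put $I_P(\varphi)=\int_X\mu_P(\varphi)$. By the fiber product formula of \cite[Section~5]{Xia22}, this is $I_P(\hat E)$ when $\varphi$ is the potential of $\hat E$.

The signed measure $\mu_P(\varphi)$ is finite and charges no pluripolar set. By plurifine locality, if $\eta$ is quasi-psh on $X$ and $\varphi=\psi$ over $\{\eta>-T\}$, then $\mu_P(\varphi)=\mu_P(\psi)$ on that set. For smooth Hermitian metrics, $\mu_P(\varphi_h)=P(c_i(E_j,h_j))\wedge\omega^{n-k}$ by \cite{Mou}.

\begin{lemma}\label{lma:cont}
Let $A\ge1$ and $s\in[0,1]$. If $\varphi,\varphi',\zeta$ are $A\omega_Z$-psh potentials and $\varphi+s\zeta\preceq\varphi'\preceq\varphi$, then $|I_P(\varphi)-I_P(\varphi')|\le C_As$, with $C_A$ independent of $s$ and of the potentials.
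\end{lemma}
\begin{proof}
The number $I_P(\varphi)$ is a fixed linear combination of mixed masses $M(\varphi)$ of the currents $2A\omega_Z+\ddc\varphi$ and of fixed semipositive forms, on manifolds $W$ as above. The monotonicity theorem \cite{WN,DDL18} gives $M(\varphi+s\zeta)\le M(\varphi')\le M(\varphi)\le M(0)$. Moreover,
\[
2A\omega_Z+\ddc(\varphi+s\zeta)\ge(1-s)(2A\omega_Z+\ddc\varphi),
\]
so $M(\varphi+s\zeta)\ge(1-s)^{\dim W}M(\varphi)$.
\end{proof}

\begin{lemma}\label{lma:ibp}
Let $\varpi\ge\omega$ be a K\"ahler form, $\eta\in\PSH(X,\varpi)$, and $f\colon\RR\to\RR$ smooth with $f'$ compactly supported. For bounded potentials with $\theta_\varphi,\theta_\psi\ge-\varpi$ and all $t>0$,
\[
\Bigl|\int_Xf(\eta/t)\,\bigl(\mu_P(\varphi)-\mu_P(\psi)\bigr)\Bigr|\le\frac Ct\sup|\varphi-\psi|.
\]
Given $X,\omega,E_j,P$, the constant depends only on $f$ and on the cohomology class of $\varpi$.
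\end{lemma}
\begin{proof}
Write $f=f_1-f_2$, with $f_1,f_2$ convex, non-decreasing, Lipschitz and constant near $-\infty$. The functions $tf_i(\eta/t)$ are bounded and $C\varpi$-psh. Replace $\varphi$ by $\psi$ in \eqref{eq:mu} one factor at a time and integrate by parts. Each term is the integral of a component of $(\varphi-\psi)/t$ against a Bedford--Taylor product. Each factor of this product is a difference of closed positive currents with bounded potentials in fixed cohomology classes. Its total variation is therefore bounded by a cohomological constant.
\end{proof}

\begin{lemma}\label{lma:eta}
If $\varphi$ is the potential of $\hat E$, there is $\eta\in\PSH(X,\omega/2)$ with $\eta\le\varphi$.
\end{lemma}
\begin{proof}
We may assume $\varphi\le0$. Let $e^{-\eta_j(x)}$ be the volume of $\{N_j\le1\}\subseteq F_{j,x}$ with respect to $|\cdot|$. It is proportional to $\int_{F_{j,x}}e^{-N_j^2}$. By \cite{Ber98}, if $\Phi(x,v)$ is psh and invariant under $v\mapsto e^{it}v$, then $-\log\int_{\CC^r}e^{-\Phi(x,v)}dv$ is psh or identically $-\infty$. Since $N_j$ is a norm on some fiber, $\eta_j$ is $c_1(E_j,h_{0,j})$-psh.

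The convex set $\{N_j\le1\}$ contains the unit ball, and the disk of radius $e^{-\varphi_j([v])/2}$ in the line $\CC v$. Its volume is thus at least $ce^{-\varphi_j([v])}$, with $c>0$ depending only on $r_j$. Hence $\eta_j\preceq\varphi_j$, and $\eta=\sum_j\eta_j-C$ works for large $C$.
\end{proof}

We use Richberg's theorem in the form of \cite[Lemma~2.15]{Dem}. If $u$ is continuous on a compact Hermitian manifold $(M,\omega_M)$ and $\ddc u\ge\gamma$ for a continuous form $\gamma$, then for every $s>0$ there is a smooth $u'$ with $|u'-u|\le s$ and $\ddc u'\ge\gamma-s\omega_M$.

\section{Averages of Schur forms}
We begin with a Hodge--Riemann inequality for forms which are only approximately closed and primitive. The symbol $\|\cdot\|$ denotes the $L^2$ norm in this section.

\begin{lemma}\label{lma:HR}
Let $(M,\Omega)$ be a compact Hermitian manifold of complex dimension $2n$, $S\subseteq M$ compact and $R>0$. Assume that $d\Omega=0$ on the $2R$-neighbourhood of $S$. Let $\alpha,\beta,\gamma$ be smooth forms supported in $S$, with $\alpha$ real of type $(n,n)$ and $\Omega\wedge\alpha=d\beta+\gamma$. Then
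\[
(-1)^n\int_M\alpha^2\ge-C_n\bigl(R\|\alpha\|\,\|d\alpha\|+R^{-2}\|\beta\|^2+\|\gamma\|^2\bigr).
\]
\end{lemma}
\begin{proof}
Fix a smooth even probability density $\hat q$ supported in $[-1,1]$, and let $q(x)=\int\hat q(t)\cos(tx)\,dt$. Let $\Delta=dd^*+d^*d$ and $Q=q(R\sqrt\Delta)$. Let $G=\Delta^{-1}(1-Q)$, extended by zero on harmonic forms. These operators commute with $d$, and the spectral theorem gives
\[
\|Q\|\le1,\qquad\|Qd\|\le C/R,\qquad\|d^*G\|\le R.
\]
We have $\alpha-Q\alpha=d(d^*G\alpha)+d^*G\,d\alpha$. Wedging with $\alpha+Q\alpha$ and applying Stokes' formula to the first term, we obtain
\begin{equation}\label{eq:high}
\Bigl|\int_M\alpha^2-\int_M(Q\alpha)^2\Bigr|\le4R\|\alpha\|\,\|d\alpha\|.
\end{equation}

For $|t|\le R$, the solution $\cos(t\sqrt\Delta)\alpha$ of the wave equation is supported within distance $R$ of $S$. There $\Delta$ preserves types and commutes with $\Omega\wedge\cdot$. By uniqueness for the wave equation, $Q\alpha$ is real of type $(n,n)$ and $\Omega\wedge Q\alpha=Q(d\beta+\gamma)$. Hence
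\begin{equation}\label{eq:low}
\|\Omega\wedge Q\alpha\|\le CR^{-1}\|\beta\|+\|\gamma\|.
\end{equation}

At each point, write $Q\alpha=\alpha_0+\Omega\wedge\alpha_1$ with $\alpha_0$ primitive, that is, $\Omega\wedge\alpha_0=0$. The pointwise Hodge--Riemann relations give $(-1)^n\alpha_0^2\ge0$, and the pointwise Lefschetz isomorphism gives $|\alpha_1|\le C_n|\Omega\wedge Q\alpha|$. Thus $(-1)^n\int(Q\alpha)^2\ge-C_n\|\Omega\wedge Q\alpha\|^2$. Combine this with \eqref{eq:high} and \eqref{eq:low}.
\end{proof}

\begin{theorem}\label{thm:local}
Fix $n$, the ranks $r_j$, a Schur positive $P$ of degree $k\le n$ and $\kappa>0$. There is $\delta\in(0,1)$ with the following property.

Let $(X,\varpi)$ be any compact K\"ahler manifold of dimension $n$ and $K\ge1$. Let $\chi\colon X\to[0,1]$ be smooth with $|d\chi|_\varpi\le\delta/\sqrt K$, and let $U$ be the $\sqrt K/\delta$-neighbourhood of $\Supp\chi$. Let $(E_j,h_j)$ be smooth Hermitian holomorphic bundles of ranks $r_j$, and let $\xi_j$ be the induced curvature form of $\cO(1)$. Assume that
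\begin{enumerate}
\item[(a)] $-\varpi\le\Theta(h_j)\le\varpi$;
\item[(b)] there are continuous functions $u_j\colon\PP E_j^\vee\to[-K,K]$ and $a\colon X\to[0,1]$ such that $\xi_j+\ddc u_j\ge-a\varpi$ and $a\le\delta$ on $U$.
\end{enumerate}
Then for every smooth closed $(1,1)$-form $\omega$ with $0\le\omega\le\varpi$,
\[
\int_X\chi\,P(c_i(E_j,h_j))\wedge\omega^{n-k}\ge-\kappa V,\qquad V=\int_X\varpi^n.
\]
\end{theorem}
\begin{proof}
For a closed real $(1,1)$-form $\vartheta$, let $c_i(E\langle\vartheta\rangle)$ be the Chern forms computed from $\Theta(h)+\vartheta\operatorname{Id}$.

\textbf{Step 1}. Let $(E,h)$ have rank $n+1$ and satisfy (a) and (b), and let $0\le\vartheta\le\varpi$. We show that for $\delta$ small in terms of $n$ and $\kappa$,
\begin{equation}\label{eq:cn}
\int_X\chi\,c_n(E\langle\vartheta\rangle)\ge-\kappa V.
\end{equation}
Fix $s\in(0,1/10)$ and assume $\delta\le s$. In this step $C$ depends only on $n$, and $C_s$ only on $n$ and $s$.

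The manifold $M=\PP E^\vee$ has dimension $2n$. In the splitting of $TM$ given by the Chern connection, $\xi$ is the sum of the fiberwise Fubini--Study form and a horizontal form between $-\varpi$ and $\varpi$. So $\omega_M=\xi+2\varpi$ is K\"ahler and $\omega_M\ge\varpi$. By Richberg's theorem we may take $u$ smooth, with $|u|\le2K$ and $\xi+\ddc u\ge-a\varpi-\frac s2\omega_M$.

Put $u_1=g(u)$, where $g(x)=(1-2s)x+sx^2/(4K)$. Then $1-3s\le g'(u)\le1-s$ and
\[
\xi+\ddc u_1=g'(u)(\xi+\ddc u)+(1-g'(u))(\omega_M-2\varpi)+\frac s{2K}du\wedge d^cu.
\]
Set $\vartheta_1=\vartheta+7s\varpi$, $\Omega_0=\xi+\vartheta_1$ and $\Omega=\Omega_0+\ddc u_1$. It follows that
\begin{equation}\label{eq:Omega}
\Omega\ge\frac s2\omega_M+\frac s{2K}du_1\wedge d^cu_1\ \text{ over }U,\qquad\Omega+\varpi\ge\frac s2\omega_M\ \text{ on }M.
\end{equation}
In particular,
\begin{equation}\label{eq:vol}
\int_{p^{-1}U}\Omega^{2n}\le\int_M(\Omega+\varpi)^{2n}=\int_M(\Omega_0+\varpi)^{2n}\le CV.
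\end{equation}

Let $e_i=(-1)^ic_i(E\langle\vartheta_1\rangle)$ and consider the closed real $(n,n)$-form
\[
\tau=\sum_{i=0}^ne_i\wedge\Omega^{n-i}.
\]
Since $e_{n+1}=0$ for degree reasons, $\Omega\wedge\tau=H(\Omega)$, where $H(y)=\sum_{i=0}^{n+1}e_iy^{n+1-i}$. The form $H(\Omega_0)$ is the top Chern form of $p^*E^\vee\otimes\cO(1)$.

This bundle has the tautological section $\iota$, of norm one. Its curvature and $\nabla\iota$ are bounded by $C$ with respect to $\omega_M$, because $\nabla\iota$ is the vertical projection of $TM$. The connection $\nabla-\nabla\iota\otimes\iota^*$ makes $\iota$ parallel, so its top Chern form vanishes. The transgression form between the two connections is a universal polynomial in $\iota$, $\nabla\iota$, their adjoints and the curvature. Hence $H(\Omega_0)=d\beta_0$ with $|\beta_0|_{\omega_M}\le C$.

Write $H(\Omega)-H(\Omega_0)=\ddc u_1\wedge H_1$, where $H_1$ is a polynomial in $\Omega$, $\Omega_0$ and the $e_i$, and put $\beta=\beta_0+d^cu_1\wedge H_1$. Also write $\tau=e_n+\Omega\wedge\tau'$, with $\tau'=\sum_{i<n}e_i\wedge\Omega^{n-1-i}$. By \eqref{eq:Omega},
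\begin{equation}\label{eq:beta}
\Omega\wedge\tau=d\beta,\qquad|\beta|_\Omega\le C_s\sqrt K,\qquad|\tau|_\Omega+|\tau'|_\Omega\le C_s\qquad\text{over }U.
\end{equation}

Let $\rho=\chi/\sqrt{\chi+s}$. Then $0\le\chi-\rho^2\le s$, and $|d\rho|_\Omega\le C_s\delta/\sqrt K$ over $U$. We have $p_*\tau=1$ and $\tau^2=e_n\wedge\tau+d\beta\wedge\tau'$. Stokes' formula, \eqref{eq:vol} and \eqref{eq:beta} therefore give
\begin{equation}\label{eq:square}
\Bigl|\int_M(\rho\tau)^2-\int_X\rho^2e_n\Bigr|\le C_s\delta V.
\end{equation}

Choose a smooth $b\colon X\to[0,1]$ which vanishes on the $\sqrt K/(2\delta)$-neighbourhood of $\Supp\chi$ and equals $1$ outside $U$. Then $\Omega+b\varpi\ge\frac s2\omega_M$ is a Hermitian metric on $M$. Put $R=\sqrt{K/\delta}$. For $\delta$ small in terms of $s$, this metric equals $\Omega$ on the $2R$-neighbourhood of $p^{-1}(\Supp\chi)$. Apply Lemma~\ref{lma:HR} to the identity
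\[
\Omega\wedge\rho\tau=d(\rho\beta)-d\rho\wedge\beta.
\]
By \eqref{eq:vol} and \eqref{eq:beta},
\[
\|\rho\tau\|^2\le C_sV,\quad\|d(\rho\tau)\|^2\le C_s\delta^2V/K,\quad\|\rho\beta\|^2\le C_sKV,\quad\|d\rho\wedge\beta\|^2\le C_s\delta^2V.
\]
We find $(-1)^n\int_M(\rho\tau)^2\ge-C_s\sqrt\delta\,V$. By (a), the forms $\chi c_n(E\langle\vartheta\rangle)$ and $(-1)^n\rho^2e_n$ differ by at most $Cs\varpi^n$. Together with \eqref{eq:square}, this bounds the left-hand side of \eqref{eq:cn} below by $-(Cs+C_s\sqrt\delta)V$. Choose $s$ first and then $\delta$.

\textbf{Step 2}. We treat $P=c_k(E)$, where $E$ has rank $k$.

The inequality in (b) says that $\log(e^{u}|v|_h^2)+w$ is psh on $E^\vee$ for every local smooth function $w$ on $X$ with $\ddc w\ge a\varpi$. Adding the functions $e^u|v|_h^2$, we see that (b) passes to direct sums. By restriction it passes to quotients. So Step~1 applies to $E'=E\oplus\cO^{n+1-k}$ and $\vartheta=t\omega$, for $0<t\le1$. Now
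\[
c_n(E'\langle t\omega\rangle)=\sum_{i=0}^k(n+1-i)\,t^{n-i}c_i(E,h)\wedge\omega^{n-i}.
\]
By (a), the terms with $i<k$ are bounded by $Ct^{n-k+1}\varpi^n$. Take $t$ small, and then apply \eqref{eq:cn} with $\kappa t^{n-k}/2$ in place of $\kappa$.

\textbf{Step 3}. We treat the general case. The form $S_\lambda(E,h)$ vanishes if $\lambda$ has more than $r$ parts. So we may assume that $P=\prod_jS_{\lambda^j}(E_j)$, with each $\lambda^j$ non-empty and having at most $r_j$ parts.

Consider one factor $S_\lambda(E)$. Let $Q$ be the universal bundle on the Grassmannian of rank $q$ quotients of $\CC^{q+r}$, where $q=\lambda_1$. The dual Cauchy identity \cite[I.4, Example~5]{Mac} gives an identity of forms
\[
c_{rq}(E\boxtimes Q)=\sum_\nu S_\nu(E,h)\wedge S_{\nu^*}(Q).
\]
Here $\nu$ runs over the partitions in the $r\times q$ rectangle, and $\nu^*$ is the transpose of its complement. The classes $S_{\nu^*}(Q)$ form the Schubert basis. Let $Y_\lambda$ be a projective resolution of the Schubert variety dual to $S_{\lambda^*}(Q)$. It has dimension $rq-|\lambda|$, and the integral of $c_{rq}(E\boxtimes Q)$ along $Y_\lambda$ is $S_\lambda(E,h)$.

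Let $Y=\prod_jY_{\lambda^j}$, with a fixed K\"ahler form $\omega_Y$ bounding the curvatures of the $Q_j$. On $X\times Y$, the bundle $\mathcal G=\bigoplus_jE_j\boxtimes Q_j$ has rank $k+\dim Y$, and its top Chern form pushes forward to $P(c_i(E_j,h_j))$. It satisfies (a) for $\varpi+\omega_Y$. It satisfies (b), being a Hermitian quotient of a sum of copies of the $E_j$. The volume of $\varpi+\omega_Y$ is a fixed multiple of $V$. So Step~2 for $\mathcal G$ finishes the proof.
\end{proof}

\section{Almost convex potentials}
We return to the fixed manifold $(X,\omega)$. Regularization on $Z$ destroys the Hermitian nature of a metric, and the following notion measures what remains.

\begin{definition}
A function $\varphi$ on $Z$ is \emph{$K$-convex at $x\in X$} if there is a norm $N$ on $F_x$ such that $\log N^2\le\tilde\varphi\le\log N^2+K$ on $F_x$. It is \emph{$K$-convex} if this holds at every $x$.
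\end{definition}

No regularity in $x$ is required. The property is preserved by adding functions of $x$ and by taking suprema of families bounded above. Recall also that every norm on $\CC^r$ is within a factor $r$ of a Hermitian norm.

\begin{lemma}\label{lma:herm}
Let $\varphi$ be a smooth $K$-convex function on $Z$ with $\theta_\varphi\ge-2\omega$. There are a smooth Hermitian metric $h$ on $E$ and a closed semipositive form $\varpi_\varphi$ on $X$, in a class independent of $\varphi$, such that
\[
-\varpi_\varphi\le\Theta(h)\le\varpi_\varphi,\qquad|\varphi-\varphi_h|\le C_r(K+1).
\]
\end{lemma}
\begin{proof}
Let $B_x=\{\tilde\varphi<0\}\subseteq F_x$. Regard $e\in\det E_x$ as a holomorphic volume form on $F_x$. Define smooth metrics on $\det E$ and $E\otimes\det E$ by
\[
H_0(e)=\int_{B_x}|e|^2,\qquad H_1(\ell\otimes e)=\int_{B_x}|\ell|^2|e|^2.
\]
Integration along the lines through the origin identifies $H_i$, up to a constant factor, with the $L^2$ metric defined by $\varphi$ on $p_*(K_{Z/X}\otimes\cO(r+i))$. Such a metric is Nakano semipositive when the line bundle is semipositive \cite[Theorem~1.2]{Ber09}. Apply this locally on $X$ to $\varphi+2w$, where $\ddc w=\omega$. We obtain $A_i:=\Theta(H_i)+2(r+i)\omega\ge0$.

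Put $h=H_1\otimes H_0^{-1}$. Then $\Theta(h)=A_1-A_0-2\omega$ and $0\le A_1\le\tr A_1$, so we can take $\varpi_\varphi=\tr A_1+A_0+2\omega$.

On $F_x$ choose a Hermitian norm $\|\cdot\|$ with $\bigl|\tilde\varphi-\log\|\cdot\|^2\bigr|\le K'=K+2\log r$. Then $B_x$ lies between its balls of radii $e^{-K'/2}$ and $e^{K'/2}$. As $h(\ell)$ is the mean of $|\ell|^2$ over $B_x$, it is within a factor $e^{C_r(K+1)}$ of the squared dual norm of $\ell$. This gives the last estimate.
\end{proof}

\begin{lemma}\label{lma:reg}
Let $0<\epsilon\le1$, $T>0$, $\varphi\in\cP_\epsilon$ and $\eta\in\PSH(X,\omega)$, with $\eta\le\varphi$. Assume that $\varphi^T$ is $K$-convex. There are smooth $\varphi_i\in\cP_2$ decreasing to $\varphi^T$ and smooth $\eta_i\in\PSH(X,2\omega)$ decreasing to $\eta^T=\max\{\eta,-T\}$, such that $\varphi_i$ is $(K+1)$-convex and
\[
\theta_{\varphi_i}\ge-2\epsilon\omega\quad\text{over }\{\eta_i>-T+2\}.
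\]
\end{lemma}
\begin{proof}
We follow \cite{BK}, keeping track of convexity. All terms $o(1)$ are uniform on the manifold as $\delta\to0$.

For a bounded quasi-psh function $u$ on $Z$ or $X$, let $u^{[\delta]}(z)$ be its supremum over the Riemannian ball of radius $\delta$ about $z$. It decreases to $u$. The supremum of a bounded psh function over a Euclidean ball is a bounded, increasing, convex function of the logarithm of the radius. Hence
\begin{equation}\label{eq:balls}
u^{[C\delta]}=u^{[\delta]}+o(1)\qquad\text{for each fixed }C>0.
\end{equation}

Take finitely many coordinate balls $U_a''\Subset U_a'\Subset U_a$, with the $U_a''$ covering $X$, such that $F$ is trivial and $\omega=\ddc w_a$ on $U_a$. Near $\overline{U_a'}$ define $\varphi_{a,\delta}$ by
\[
\tilde\varphi_{a,\delta}(x,v)=\sup_{y,\gamma}\bigl(\tilde\varphi(y,\gamma v)+\epsilon w_a(y)\bigr)-\epsilon w_a(x),
\]
where $|y-x|\le\delta$ and $\gamma$ runs over the matrices with $\|\gamma-1\|\le\delta$. This function is continuous and $\theta_{\varphi_{a,\delta}}\ge-\epsilon\omega$.

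Up to $o(1)$, the truncation $\varphi_{a,\delta}^T$ corresponds to $\sup_{y,\gamma}\widetilde{\varphi^T}(y,\gamma v)$, which is $K$-convex. The points $(y,[\gamma v])$ fill a set lying between balls of radii $\delta/C$ and $C\delta$. So \eqref{eq:balls} gives
\begin{equation}\label{eq:glue}
\varphi_{a,\delta}^T=(\varphi^T)^{[\delta]}+o(1).
\end{equation}

Choose smooth $\varrho_a\colon X\to[-1,0]$, equal to $0$ on $U_a''$ and to $-1$ near $X\setminus U_a'$. Let $t_\delta\to0$ exceed twice the errors in \eqref{eq:glue}. Over $x\in X$ put
\[
\varphi'_\delta=\max_{a:\,x\in U_a'}\bigl(\varphi_{a,\delta}^T+t_\delta\varrho_a\bigr).
\]
The $a$-th term does not attain the maximum near $\partial U_a'$. So $\varphi'_\delta$ is continuous, $\theta_{\varphi'_\delta}\ge-(1+o(1))\omega$ everywhere, and $\theta_{\varphi_\delta'}\ge-(\epsilon+o(1))\omega$ on $\{\varphi_\delta'>-T\}$.

Apply Richberg's theorem with a loss $s\omega_Z$, where $s=o(1)$. Dividing the result by $1+s$ turns this loss into $s\omega$. We obtain smooth $(K+1)$-convex functions $\varphi_\delta=(\varphi^T)^{[\delta]}+o(1)$ in $\cP_2$, with $\theta_{\varphi_\delta}\ge-2\epsilon\omega$ on $\{\varphi_\delta>-T+1\}$.

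The same construction on $X$ gives smooth $\eta_\delta=(\eta^T)^{[\delta]}+o(1)$ in $\PSH(X,2\omega)$. Since $\eta\le\varphi$ and $p$ is a submersion, \eqref{eq:balls} yields $\eta_\delta\le\varphi_\delta+o(1)$. Finally, choose $\delta_i\downarrow0$ so that $\varphi_{\delta_i}$ and $\eta_{\delta_i}$ are within $2^{-i}$ of $(\varphi^T)^{[\delta_i]}$ and $(\eta^T)^{[\delta_i]}$. Adding $2^{2-i}$ makes both sequences decreasing, and they have the stated properties for large $i$.
\end{proof}

\begin{proposition}\label{prop:bounded}
Let $P$ be Schur positive and $\kappa>0$. Let $f\colon\RR\to[0,1]$ be smooth, zero on $(-\infty,-1/2]$ and constant near $+\infty$. For all small $\epsilon>0$ the following holds. If $T\ge1/\epsilon$, $\varphi\in\cP_\epsilon$, $\eta\in\PSH(X,\omega)$, $\eta\le\varphi\le0$ and $\varphi^T$ is $\epsilon T$-convex, then
\[
\int_Xf(\eta/T)\,\mu_P(\varphi^T)\ge-\kappa.
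\]
\end{proposition}
\begin{proof}
Take $\varphi_i,\eta_i$ from Lemma~\ref{lma:reg}. Write $f=f_1-f_2$ as in Lemma~\ref{lma:ibp}. By Bedford--Taylor continuity along decreasing sequences, it suffices to prove the estimate for $\int f(\eta_i/T)\mu_P(\varphi_i)$ with $i$ large. Fix $i$ with $\eta_i\le1$. The constants below are independent of $\epsilon,T,\varphi,\eta,i$.

Lemma~\ref{lma:herm}, applied to the components of $\varphi_i$, gives metrics $h_j$ and forms $\varpi_j$. Put $y=\eta_i/T$ and $\chi=f(y)$. Since $0\le1+y\le2$, the form
\[
\varpi:=\sum_j\varpi_j+6\omega+\frac T2\ddc(1+y)^2\ \ge\ \sum_j\varpi_j+2\omega+T\,dy\wedge d^cy
\]
is K\"ahler. It lies in a fixed class, and $|dy|_\varpi\le C/\sqrt T$. Let $\delta$ be given by Theorem~\ref{thm:local} for the tolerance $\kappa/(2\int_X\varpi^n)$.

Condition (a) holds by construction. The functions $u=\varphi_i-\varphi_h$ satisfy $|u|\le K:=C_1\epsilon T$, with $C_1\ge1$. The form $\xi+\ddc u=\theta_{\varphi_i}$ is at least $-\varpi$ everywhere. If $\epsilon<1/8$, it is at least $-\epsilon\varpi$ over a neighbourhood of $\{y\ge-3/4\}$. Moreover $|d\chi|_\varpi\le C/\sqrt T$, and every point of $\{y\le-3/4\}$ is at distance at least $\sqrt T/C$ from $\Supp\chi$.

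Since $K/T=C_1\epsilon$, all hypotheses of Theorem~\ref{thm:local} hold for small $\epsilon$. Hence $\int\chi\mu_P(\varphi_h)\ge-\kappa/2$. By Lemma~\ref{lma:ibp}, replacing $\varphi_h$ by $\varphi_i$ changes this integral by at most $C\epsilon$.
\end{proof}

\section{Monotonicity}
\begin{definition}\label{def:adm}
A potential $\varphi\le0$ is \emph{$\epsilon$-admissible} if
\begin{enumerate}
\item $\varphi\in\cP_\epsilon$;
\item $\varphi\ge\eta$ for some $\eta\in\PSH(X,\omega)$;
\item there is $C\ge0$ such that $\varphi^T$ is $(\epsilon T+C)$-convex for all $T>0$.
\end{enumerate}
\end{definition}

Condition (3) passes from $\varphi$ to $\varphi+w$ for any function $w\le0$ on $X$. Indeed, on each fiber $(\varphi+w)^T$ is either constant or a translate of $\varphi^{T'}$ with $0<T'\le T$.

\begin{proposition}\label{prop:mono}
Let $P$ be Schur positive and $\kappa>0$. There is $\epsilon>0$ such that all $\epsilon$-admissible potentials $\varphi\preceq\varphi'$ satisfy
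\[
I_P(\varphi)\ge-\kappa,\qquad I_P(\varphi')\ge I_P(\varphi)-\kappa.
\]
\end{proposition}
\begin{proof}
Fix a smooth non-decreasing $f$ which is $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$. Let $C_0$ be the constant of Lemma~\ref{lma:ibp} for $f$ and $\varpi=\omega$, and fix $L\ge1$ with $3C_0/L\le\kappa/2$. Choose $\epsilon<1/2$ so that Proposition~\ref{prop:bounded} holds with $2\epsilon$ and $\kappa/2$ for both functions
\[
s\mapsto f(4s),\qquad s\mapsto f(4s)-f(4Ls).
\]

Subtracting constants, we may assume $\eta\le\varphi\le\varphi'\le0$. Put $\chi_t=f(\eta/t)$. These functions tend to $1$ outside a pluripolar set as $t\to\infty$. For large $t$, locality and Proposition~\ref{prop:bounded} give
\[
\int_X\chi_t\,\mu_P(\varphi)=\int_X\chi_t\,\mu_P(\varphi^{4t})\ge-\kappa.
\]
This proves the first inequality.

As in the proofs for line bundles, consider $\psi=\max\{\varphi,\varphi'-3t\}\in\cP_\epsilon$. Put $T=4Lt$. For large $t$, the truncation $\psi^T=\max\{\varphi^T,(\varphi')^T-3t\}$ is $2\epsilon T$-convex. It equals $\varphi$ over $\{\eta>-3t\}$, and $|\psi^T-(\varphi')^T|\le3t$. Also, $(\varphi')^T=\varphi'$ over $\{\eta>-T\}$. By locality and Lemma~\ref{lma:ibp},
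\begin{align*}
\int_X\chi_{Lt}\,\mu_P(\varphi')&\ge\int_X\chi_{Lt}\,\mu_P(\psi^T)-\frac{3C_0}L\\
&=\int_X\chi_t\,\mu_P(\varphi)+\int_X(\chi_{Lt}-\chi_t)\,\mu_P(\psi^T)-\frac{3C_0}L.
\end{align*}
The middle term is at least $-\kappa/2$ by Proposition~\ref{prop:bounded}. Let $t\to\infty$.
\end{proof}

\begin{corollary}\label{cor:mono}
The first inequality of \eqref{eq:main} and Theorem~\ref{thm:B}(1) hold.
\end{corollary}
\begin{proof}
Normalize the potential of $\hat E$ to be non-positive. Its truncations are $0$-convex, since $\max\{N,e^{-T/2}|\cdot|\}$ is a norm. By Lemma~\ref{lma:eta}, it is $\epsilon$-admissible for every $\epsilon>0$. The same holds for $\hat E'$. Apply Proposition~\ref{prop:mono} and let $\kappa\to0$.
\end{proof}

\part{Comparison with b-divisors}

\section{Quasi-equisingular approximations}
\subsection{The b-divisorial Chern numbers}
Let $\varphi\le-1$ be the potential of $\hat E$, and let $\eta$ be as in Lemma~\ref{lma:eta}. By \cite{DPS01}, there is a quasi-equisingular approximation $(\varphi_m)$ of $\varphi$. This means that the $\varphi_m$ have analytic singularities and decrease to $\varphi$, that $\theta_{\varphi_m}\ge-\epsilon_m\omega_Z$ with $\epsilon_m\downarrow0$, and that for $c'>c>0$ we have $\cI(c'\varphi_m)\subseteq\cI(c\varphi)$ for large $m$. We may assume $\varphi_m\le0$ and $\epsilon_m\in\mathbb Q\cap(0,1]$. Dividing $\varphi_m$ by $1+\epsilon_m$, we arrange that $\varphi_m\in\cP_{\epsilon_m}$.

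We use two standard facts about generic Lelong numbers.
\begin{enumerate}
\item[(L1)] We have $\nu(\varphi_m,D)\to\nu(\varphi,D)$ for every prime divisor $D$ over $Z$. This remains true after pull-back by a submersion, since such a pull-back commutes with multiplier ideals and so preserves quasi-equisingular approximations.
\item[(L2)] Let $u,\psi$ be quasi-psh on a compact manifold, where $u$ has analytic singularities. If $\nu(\psi,D)\ge\nu(u,D)$ for the finitely many polar divisors $D$ of $u$ on a log resolution, then $\psi\preceq u$.
\end{enumerate}

For a monomial $P$, the number $\bI_P(\hat E)$ is obtained by replacing each factor in \eqref{eq:mu} by its nef b-divisor over $W$ and taking the intersection number. For projective $X$ and $k=n$ this is the number of \cite[Sections~9 and~11]{Xia22}, based on \cite{DF}. In general one uses the intersection product of \cite{Xia26a}. These products are mixed volumes, and by \cite[Section~3]{Xia26a} mixed volumes are limits of mixed masses along quasi-equisingular approximations, as in \cite{Cao}. Thus for every $P$,
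\begin{equation}\label{eq:limit}
\bI_P(\hat E)=\lim_{m\to\infty}I_P(\varphi_m).
\end{equation}
This is the only property of $\bI_P$ that we need.

\subsection{Convexity of the approximations}
We quote two results of \cite{DDL21} for functions in $\PSH(Z,2\omega_Z)$. Let $V(u)$ denote the non-pluripolar mass of $u$.
\begin{enumerate}
\item[(D1)] If model potentials $\psi_m$ decrease to $\psi$ and $\inf_mV(\psi_m)>0$, then $V(\psi_m)\to V(\psi)$ \cite[Proposition~4.8]{DDL21}.
\item[(D2)] If $u\le u'$, $V(u)>0$, $t\in(0,1)$ and $t^{\dim Z}>1-V(u)/V(u')$, there is $\zeta\in\PSH(Z,2\omega_Z)$ with $(1-t)u'+t\zeta\le u$ \cite[Lemma~4.3]{DDL21}.
\end{enumerate}
We combine them as in an argument of Darvas recorded in \cite[Section~9]{Xia22}. The $\varphi_m$ need not come from norms, but they nearly do.

\begin{proposition}\label{prop:convex}
There are $B>0$, numbers $s_m\to0$ and $C_m$, and non-positive $\eta_m\in\PSH(X,B\omega)$, such that $(\varphi_m+s_m\eta_m)^T$ is $(s_mT+C_m)$-convex for all $T>0$.
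\end{proposition}
\begin{proof}
The constants $C_m$ may change from line to line. They never depend on the point of $X$.

\textbf{Step 1}. Let $\psi_m$ be the model envelope of $\varphi_m$ in $\PSH(Z,2\omega_Z)$. It has the same generic Lelong numbers as $\varphi_m$, hence the same singularity type by (L2). The $\psi_m$ decrease to some $\psi\ge\varphi$. Their masses are bounded below, because $2\omega_Z+\ddc\varphi_m\ge\omega_Z$. By (D1) and (D2), there are $t_m\to0$ and non-positive $\zeta_m\in\PSH(Z,2\omega_Z)$ such that
\begin{equation}\label{eq:sandwich}
\varphi_m+t_m\zeta_m\preceq\psi\preceq\varphi_m.
\end{equation}
We take the same $t_m$ for all components.

\textbf{Step 2}. Let $l=2r+1$ and define on each fiber of $F$
\[
N_m(v)=\inf\Bigl\{\sum_{i=1}^le^{\tilde\varphi_m(v_i)/2}:v=v_1+\dots+v_l\Bigr\}.
\]
By Carath\'eodory's theorem, allowing more summands does not change the infimum. So $N_m$ is a seminorm, with $N\le N_m\le|\cdot|$ and $\log N_m^2\le\tilde\varphi_m$. We claim that
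\begin{equation}\label{eq:hull}
\tilde\psi\le\log N_m^2+C_m.
\end{equation}

On $\PP(F^{\oplus l})$ put $v_0=v_1+\dots+v_l$. For $0\le i\le l$ the function $a_i=\log\bigl(|v_i|^2/(|v_1|^2+\dots+|v_l|^2)\bigr)$ is quasi-psh with analytic singularities. The map $q_i=[v_i]$ to $Z$ becomes a submersion on the blow-up of $\{v_i=0\}$. We work on a smooth modification dominating these blow-ups.

The function $u=\max_{i\ge1}(q_i^*\varphi_m+a_i)$ has analytic singularities. The triangle inequality for $N$ gives $q_0^*\varphi+a_0\preceq u$. Since $\psi\preceq\varphi_{m'}$ for all $m'$, (L1) gives $\nu(q_0^*\psi,D)\ge\nu(q_0^*\varphi,D)$ for every $D$. By (L2), $q_0^*\psi+a_0\preceq u$. In other words,
\[
\tilde\psi(v_1+\dots+v_l)\le\max_i\tilde\varphi_m(v_i)+C_m,
\]
which proves \eqref{eq:hull}.

\textbf{Step 3}. Let $\bar\zeta_m=p_*(\zeta_m\omega_Z^{r-1})$ be the fiberwise mean of $\zeta_m$. Approximating $\zeta_m$ from above by smooth $2\omega_Z$-psh functions, we see that $\bar\zeta_m$ is quasi-psh and $\ddc\bar\zeta_m\ge-2p_*\omega_Z^r$. So $\eta_m=2\eta+\sum_j\bar\zeta_{m,j}$ is non-positive and $B\omega$-psh, with $B$ independent of $m$.

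Fix $x$ with $\eta_m(x)>-\infty$. Then $N_m$ is a norm on $F_x$. Choose a Hermitian norm with $N_m\le\|\cdot\|\le rN_m$ and let $\Sigma$ be its unit sphere. Since $\eta\le\varphi$ and $N\le N_m\le|\cdot|$, we have
\[
-2\log r\le\log|v|^2\le-\eta(x)\quad\text{on }\Sigma.
\]
The function $\hat\zeta=\zeta_m+2\log|v|^2$ is psh on $F_x$, and $\sup_\Sigma\hat\zeta\ge\bar\zeta_m(x)-4\log r$. By \eqref{eq:sandwich} and \eqref{eq:hull},
\begin{equation}\label{eq:sphere}
\tilde\varphi_m+t_m\hat\zeta\le-2t_m\eta(x)+C_m\quad\text{on }\Sigma.
\end{equation}

Both $\tilde\varphi_m$ and $\hat\zeta$ are psh and logarithmically homogeneous on $F_x$. By compactness of normalized quasi-psh functions on $\PP^{r-1}$, their means over $\Sigma$ differ from their suprema by at most a constant depending on $r$. Averaging \eqref{eq:sphere} therefore gives $\sup_\Sigma\tilde\varphi_m\le-t_m\eta_m(x)+C_m$. By homogeneity,
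\[
\log N_m^2\le\tilde\varphi_m\le\log N_m^2-t_m\eta_m(x)+C_m\quad\text{on }F_x.
\]

Put $s_m=\sqrt{t_m}$. If $s_m\eta_m(x)>-T$, this shows that $\varphi_m$ is $(s_mT+C_m)$-convex at $x$, and hence so is $(\varphi_m+s_m\eta_m)^T$. Otherwise the latter function equals $-T$ on the whole fiber, and is $0$-convex there.
\end{proof}

\section{Chern--Weil inequalities}
We keep the notation of the previous section and put $w_m=s_m\eta_m$. By Lemma~\ref{lma:cont} and \eqref{eq:limit},
\begin{equation}\label{eq:limits}
I_P(\varphi+w_m)\to I_P(\hat E),\qquad I_P(\varphi_m+w_m)\to\bI_P(\hat E).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The first inequality is Corollary~\ref{cor:mono}. Fix $\kappa>0$ and take $\epsilon$ from Proposition~\ref{prop:mono}.

The potentials $\varphi+w_m\le\varphi_m+w_m$ lie in $\cP_{\epsilon_m+Bs_m}$. They are bounded below by $\eta+w_m$, which is $\omega$-psh for large $m$. By Proposition~\ref{prop:convex} and the remark after Definition~\ref{def:adm}, both are $\epsilon$-admissible for large $m$. Proposition~\ref{prop:mono} and \eqref{eq:limits} give $I_P(\hat E)\le\bI_P(\hat E)+\kappa$. This proves the second inequality.

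Suppose that the $E_j$ are nef. There is a smooth $\varphi'\le0$ with $\theta_{\varphi'}\ge-\epsilon\omega_Z$. After division by $1+\epsilon$ it lies in $\cP_\epsilon$, and it is $\epsilon$-admissible because it is bounded. As $\varphi_m+w_m\preceq\varphi'$, we get
\[
\bI_P(\hat E)-\kappa\le I_P(\varphi')=\int_XP(c_i(E_j))\cdot\omega^{n-k}.
\]

The equality case goes as in \cite{Xia22}. If $\varphi$ is $\cI$-good, then $V(\varphi_m)\to V(\varphi)$ by the theorem of Darvas--Xia, see \cite[Section~1]{Xia22}. By (D2), we have $\varphi_m+t_m\zeta_m\preceq\varphi\le\varphi_m$ for suitable $t_m\to0$ and $\zeta_m\in\PSH(Z,2\omega_Z)$. Lemma~\ref{lma:cont} and \eqref{eq:limit} give $I_P(\hat E)=\bI_P(\hat E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (1) is Corollary~\ref{cor:mono}. For (2), let $\varphi',\varphi'_m,w'_m$ be the corresponding data of $\hat E'$. Fix $\kappa$ and $\epsilon$ as above, a small $s>0$ and a large $m$. Let $D$ be a polar divisor on a log resolution of a component of $\varphi_m'$. By (L1) and $\eta\le\varphi$,
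\[
\lim_{i\to\infty}\nu(\varphi_i+s\eta,D)\ge(1+s)\nu(\varphi,D)>\nu(\varphi'_m,D).
\]
So (L2) gives $\varphi_i+s\eta\preceq\varphi'_m$ for large $i$. Hence
\[
\varphi_i+w_i+s\eta+w_m'\preceq\varphi'_m+w'_m,
\]
and both sides are $\epsilon$-admissible for $s$ small and $m,i$ large. Apply Proposition~\ref{prop:mono}. Then let $i\to\infty$, $m\to\infty$ and $s\to0$, using Lemma~\ref{lma:cont} and \eqref{eq:limits}. We obtain $\bI_P(\hat E)\le\bI_P(\hat E')+\kappa$.
\end{proof}

Let $f^\lambda$ be the number of standard Young tableaux of shape $\lambda$.

\begin{corollary}\label{cor:error}
Let $\hat E$ be a single Griffiths positive bundle of rank $r$, and let $P=\sum_\lambda a_\lambda S_\lambda$ be any Chern polynomial of degree $k$. Put $\Delta=\bI_{c_1^k}(\hat E)-I_{c_1^k}(\hat E)\ge0$. Then
\[
\Bigl(\min_\lambda\frac{a_\lambda}{f^\lambda}\Bigr)\Delta\le\bI_P(\hat E)-I_P(\hat E)\le\Bigl(\max_\lambda\frac{a_\lambda}{f^\lambda}\Bigr)\Delta,
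\]
where $\lambda$ runs over the partitions of $k$ with at most $r$ parts. If $P$ lies in the ideal generated by the $c_i$ with $i>r$, then $I_P(\hat E)=\bI_P(\hat E)=0$.
\end{corollary}
\begin{proof}
This ideal is spanned by the $S_\lambda$ with more than $r$ parts. For these, both $S_\lambda$ and $-S_\lambda$ are Schur positive, so both numbers vanish by \eqref{eq:main}. For the remaining $\lambda$, the numbers $\Delta_\lambda=\bI_{S_\lambda}(\hat E)-I_{S_\lambda}(\hat E)$ are non-negative. Since $c_1^k=\sum f^\lambda S_\lambda$, we have $\sum f^\lambda\Delta_\lambda=\Delta$, and the estimate follows.
\end{proof}

\section{Examples}
Let $\lambda$ be a partition with at most $r$ parts and put $d=\lambda_1+r$. In the Grassmannian of $r$-planes $F\subseteq\CC^d$, consider the Schubert variety
\[
X_\lambda=\bigl\{F:\dim(F\cap\CC^{\lambda_i+r+1-i})\ge r+1-i\ \text{ for }1\le i\le r\bigr\}.
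\]
It has dimension $|\lambda|$. If $E$ is the dual of the tautological bundle, then $\int_{X_\lambda}S_\nu(E)=\delta_{\lambda\nu}$ for $|\nu|=|\lambda|$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $\prod_jS_{\lambda^j}(E_j)$ has a negative coefficient in $P$, where $\lambda^j$ has at most $r_j$ parts. Let $X$ be the product of $\PP^{n-k}$ and of projective resolutions of the $X_{\lambda^j}$. The Euclidean norms on the tautological bundles define smooth Griffiths positive metrics $\hat E_j'$, in the sense of our conventions. They satisfy $I_P(\hat E')=\bI_P(\hat E')<0$.

On each $F_j$ now take $N_j^2=\sum_{i=1}^{r_j}|\ell_i|^2$, with general linear forms $\ell_i$. The resulting metrics $\hat E_j$ are more singular than the $\hat E'_j$. They have analytic singularities and are flat on a dense Zariski open set. Hence $I_P(\hat E)=\bI_P(\hat E)=0$, and monotonicity fails.
\end{proof}

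\begin{example}\label{ex:defect}
Let $|\lambda|=k$ and $\lambda_1>\lambda_2$. We construct a Hermitian metric for which the error in \eqref{eq:CW} is exactly the coefficient $a_\lambda$ of $S_\lambda$ in $P$. We take $n=k$; for larger $n$, multiply by $\PP^{n-k}$.

On $\PP^1$, consider $\mathcal V=\CC^{d-2}\oplus\cO(-1)\subseteq\CC^d$. Every $F\in X_\lambda$ meets $\CC^{d-2}$ in dimension at least $r-1$. So the variety of pairs $(z,F)\in\PP^1\times X_\lambda$ with $F\subseteq\mathcal V_z$ is birational to $X_\lambda$. Its fibers over $\PP^1$ are copies of $X_{(\lambda_1-1,\lambda_2,\dots)}$. Let $X$ be a projective resolution of it.

Choose $u\in\PSH(\PP^1,\omega_{\mathrm{FS}})$ such that $\omega_{\mathrm{FS}}+\ddc u$ has no atoms and is supported on a compact polar set $A$. On $F\subseteq\mathcal V$ put
\[
N(v',v'')^2=|v'|^2+e^{u}|v''|^2.
\]
This defines a Griffiths positive Hermitian metric $\hat E$.

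Away from $A$, the summand $\cO(-1)$ has local holomorphic sections of norm one. There $\hat E$ is locally pulled back from $X_{(\lambda_1-1,\lambda_2,\dots)}$, which has dimension $k-1$. Hence $I_P(\hat E)=0$.

On the other hand, $u\preceq\varphi$, and the pull-back of $u$ has zero Lelong numbers by \cite{Fav}. So the $\varphi_m$ are bounded, and $\bI_P(\hat E)=\int_XP(c_i(E))=a_\lambda$.
\end{example}

\end{document}
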